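\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\title{Stability and tail asymptotics in any direction for a multidimensional QBD process in a stationary random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a quasi-birth-and-death process of arbitrary dimension whose transition blocks are drawn from a stationary random environment. The environment is either attached to the levels or varies in time. It need not be independent, mixing or Markovian. Lyapunov exponents assign a convex set to each face of the orthant, and these sets define a shortest-route cost $V$.
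For an environment attached to the levels, we prove a dichotomy. Unless some nontrivial closed route has zero cost, the process is either transient or positive recurrent. It is positive recurrent exactly when $V$ is positive, and then its stationary probabilities are $\exp\{-V(x)+o(|x|)\}$. This covers environments with traps, in which the velocity vanishes and drift conditions give no information.
For a time-varying environment, we obtain the same asymptotics for the stationary distribution conditioned on the environment.
In dimension two, Ozawa's formula for the decay rate in any direction remains valid in both settings. In the first setting we also give a necessary and sufficient condition for a light-tailed stationary distribution. An example with any number of coupled processors is solved explicitly.

\smallskip
{\it Keywords}: quasi-birth-and-death process, reflecting random walk, random environment, stability, asymptotic decay rate, Lyapunov exponent
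\end{abstract}

\section{Introduction}

A $d$-dimensional quasi-birth-and-death process (QBD process for short) is a Markov chain $\{Y_n\}=\{(X_n,J_n)\}$ on $\Z_+^d\times S_0$, where $S_0=\{1,\dots,s_0\}$, whose level $X_n$ changes by at most one per step in each coordinate. Such chains describe networks of $d$ queues with Markovian arrivals and phase-type services. The stationary tail is well understood when $d=2$ and the transition probabilities are constant on each face of the quadrant. The coordinate directions were treated in \cite{Ozawa13,Miyazawa15,Ozawa18}, and Ozawa \cite{Ozawa22} showed that the decay rate in any direction $c$ is
\begin{equation}
\xi_c=\min_{i=1,2}\ \sup\{\la c,\theta\ra;\ \theta\in\Gamma,\ \theta_i\le\theta_i^*\}. \label{eq:ozawa}
\end{equation}
Here the convex set $\Gamma$ comes from the interior and the number $\theta_i^*$ from the $i$-th axis. Much less is known for $d\ge3$; see \cite{Miyazawa11,Miyazawa21}.

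The G-matrices, generating functions and mean drifts behind \eqref{eq:ozawa} all rest on homogeneity. They are not available if the service rates vary irregularly with the queue lengths, or if the network is modulated by a process that is only known to be stationary. This paper treats both situations, in every dimension.

Put $[d]=\{1,\dots,d\}$, and let $(\Omega,\mathcal F,\bP)$ be a probability space. For $\alpha\subset[d]$ and $e\in\{-1,0,1\}^d$, let $A^\alpha_e(\omega)$ be a random nonnegative $s_0\times s_0$ matrix. We assume that $\sum_eA^\alpha_e$ is stochastic, and that $A^\alpha_e=O$ if $e$ has a coordinate $-1$ outside $\alpha$. Let $x$ be a level and $\alpha=\{i;x_i>0\}$. The transition block from $x$ to $x+e$ is given in one of two ways.
\begin{itemize}
\item \emph{Spatial environment.} The group $\Z^d$ acts on $\Omega$ by measure-preserving maps $T_x$, and the block is $A^\alpha_e(T_x\omega)$.
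\item \emph{Temporal environment.} $T$ is an invertible ergodic measure-preserving map of $\Omega$, and the block used between times $t$ and $t+1$ is $A^\alpha_e(T^t\omega)$.
\end{itemize}
All probabilities concerning the QBD process are computed for fixed $\omega$.

For $\alpha\subset[d]$, the \emph{induced process} $Y^\alpha$ is obtained by removing the boundaries $x_i=0$, $i\in\alpha$. Its state space is $S^\alpha=\{x\in\Z^d;\ x_i\ge0\text{ for }i\notin\alpha\}\times S_0$, and at level $x$ it uses the blocks with index $\alpha\cup\{i;x_i>0\}$. Thus $Y^\emptyset=Y$, and $Y$ moves like $Y^\alpha$ as long as $x_i>0$ for all $i\in\alpha$. In a temporal environment, $P^\alpha_{t,t'}$ denotes the transition matrix of $Y^\alpha$ from time $t$ to time $t'$. The following condition is always in force.

\begin{assumption}\label{as:comm}
There are an integer $K$ and $\kappa\in(0,1)$ such that the following holds almost surely for all $\alpha\subset[d]$ and all $y=(x,j)$, $y'=(x',j')$ in $S^\alpha$ with $|x-x'|\le1$. In a spatial environment, $Y^\alpha$ has a path from $y$ to $y'$ with at most $K$ steps and probability at least $\kappa$. In a temporal environment, $P^\alpha_{t,t+K}(y,y')\ge\kappa$ for all $t$.
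\end{assumption}

For constant blocks, the spatial version says only that every $Y^\alpha$ is irreducible.

Let $\R^\alpha$ and $\Z^\alpha$ consist of the vectors that vanish outside $\alpha$, and put $F_\alpha=\R^\alpha\cap\R_+^d$. In Section \ref{sec:prelim} we attach to each $\alpha\ne\emptyset$ a compact convex set $\Gamma^\alpha\subset\R^\alpha$ containing $0$. Its support function is denoted by $\sigma_\alpha(v)=\max\{\la\theta,v\ra;\theta\in\Gamma^\alpha\}$. In a spatial environment, $\sigma_\alpha(v)$ is the decay rate in $k$ of the probability that $Y^\alpha$ ever visits the level $kv$.

A \emph{route} from $u$ to $v$ consists of points $u=u_0,u_1,\dots,u_m=v$ and nonempty sets $\alpha_1,\dots,\alpha_m$ with $u_{k-1},u_k\in F_{\alpha_k}$. Its cost is $\sum_k\sigma_{\alpha_k}(u_k-u_{k-1})$. For $u,v\in\R_+^d$, define
\[
D(u,v)=\inf\{\text{cost of a route from $u$ to $v$}\},\qquad V(u)=D(0,u).
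\]
We write $V>0$ if $V(u)>0$ for all $u\neq0$. We call the model \emph{noncritical} if
\[
D(u,v)+D(v,u)>0\quad\text{whenever } u\ne v .
\]
For one birth-and-death chain with ergodic birth and death probabilities $p$ and $q$, this means $\bE\log(q/p)\ne0$, and $V>0$ means $\bE\log(q/p)>0$.

Our main result is Theorem \ref{th:spatial}. A noncritical QBD process in a spatial environment is positive recurrent if $V>0$ and transient otherwise. In the first case its stationary distribution $\nu$ satisfies
\begin{equation}
\log\nu(x,j)=-V(x)+o(|x|)\quad\text{as }|x|\to\infty. \label{eq:main}
\end{equation}
So the decay rate exists in every real direction $c$, including directions in the faces, and equals $V(c)$. Theorem \ref{th:temporal} gives \eqref{eq:main} in a temporal environment. For $d=2$ we show that $V(c)$ is always given by \eqref{eq:ozawa}, and we express stability through the two half-plane processes (Theorem \ref{th:2d}).

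For homogeneous walks without phases in the quadrant, the decay rates are due to Borovkov and Mogul'ski\u\i\ \cite{Borovkov01} and Miyazawa \cite{Miyazawa09}. The drift criteria for stability are in \cite{Fayolle95}. For homogeneous models of any dimension, Dupuis and Ellis \cite{Dupuis95} and Ignatiouk-Robert \cite{Ignatiouk05} proved sample path large deviation principles under communication conditions similar to ours. In that setting $V$ plays the role of the quasipotential of Freidlin and Wentzell \cite{Freidlin98}. The usual passage from paths to the stationary distribution relies on an exponential bound for the return time. In a spatial environment, traps can destroy that bound.

In a random environment, the case $d=1$ goes back to Solomon \cite{Solomon75} and, with phases, to Bolthausen and Goldsheid \cite{Bolthausen00}; see also \cite{Hong13} for level-dependent walks on a half-strip. For walks on $\Z^d$ without boundaries, Zerner \cite{Zerner98} introduced the Lyapunov exponents used here and proved a shape theorem. Varadhan \cite{Varadhan03} obtained quenched large deviations in ergodic environments. Proposition \ref{pr:spatial} adapts their subadditive arguments to a face. A related homogenization problem on a junction of half-lines is studied in \cite{Forcadel20}. We know of no earlier stability classification or decay rate formula of the present kind in a random environment with $d\ge2$. The main new step is Lemma \ref{le:legs}, which combines the estimates for the different faces without any reference to time.

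Section \ref{sec:prelim} constructs the sets $\Gamma^\alpha$. Section \ref{sec:main} proves the two main theorems. Section \ref{sec:geometry} deals with dimension two and with an example. Section \ref{sec:conclusion} states what remains open, and the appendix contains one deferred proof.

\medskip
\textit{Notation.} $|x|$ is the maximum norm, $e_i$ the $i$-th unit vector, $1_\alpha=\sum_{i\in\alpha}e_i$, and $\#\alpha$ the cardinality of $\alpha$. The states $y,y',y_k$ have levels $x,x',x_k$. We put $\hat z=(z,1)$ and $\mathsf o=\hat0$. The first time $n\ge0$ at which $y$ is visited is $\tau_y$. The letter $C$ denotes constants that depend only on $d,s_0,K,\kappa$. Terms $o(n)$ may depend on $\omega$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Routes}

We shall see that $0\le\sigma_\alpha(v)\le C|v|$. Hence $D$ is positively homogeneous, satisfies the triangle inequality, and obeys $0\le D(u,v)\le C|u-v|$. In particular, $D$ is Lipschitz continuous.

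Call $W:\R_+^d\to\R$ \emph{admissible} if $W(v)-W(u)\le\sigma_\alpha(v-u)$ for all $\alpha\neq\emptyset$ and $u,v\in F_\alpha$. Summation along a route gives $W(v)-W(u)\le D(u,v)$. This has two consequences. An admissible $W$ with $W(0)=0$ satisfies $W\le V$. If the admissible functions separate points, the model is noncritical.

\begin{lemma}\label{le:count}
Suppose the model is noncritical. For each $r\in(0,1]$ there is $N(r)<\infty$ such that, for all $w_0,\dots,w_m\in[0,1]^d$,
\[
\#\{k;\ |w_k-w_{k-1}|\ge r\}\le N(r)\Big(1+\sum_{k=1}^mD(w_{k-1},w_k)\Big).
\]
\end{lemma}
\begin{proof}
By compactness there is $b>0$ such that $D(u,v)+D(v,u)\ge b$ for $u,v\in[0,1]^d$ with $|u-v|\ge r$. Cover the cube by finitely many sets, say $q$, on each of which $D\le b/2$. Among any $q+1$ steps of length at least $r$, two start in the same set. If these are the steps $k<k'$, then
\[
\sum_{l=k}^{k'-1}D(w_{l-1},w_l)\ge D(w_{k-1},w_k)+D(w_k,w_{k-1})-D(w_{k'-1},w_{k-1})\ge b/2 .
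\]
Dividing the long steps into consecutive groups of $q+1$ gives the assertion.
\end{proof}

\subsection{Lyapunov exponents in a spatial environment}

We use two classical ergodic theorems \cite{Krengel85}. Kingman's theorem states that a stationary subadditive array $a(m,n)$, bounded in modulus by a constant times $n-m$, has a limit $\lim a(0,n)/n$ almost surely and in $L^1$. Wiener's theorem states that, under a measure-preserving action of $\Z^l$, the averages of a bounded function over centered cubes converge almost surely to its conditional mean given the invariant $\sigma$-field $\mathcal I$.

\begin{lemma}\label{le:density}
Let $\Z^l$ act by measure-preserving maps $T_w$, and let $E_1\subset E_2\subset\cdots$ satisfy $\bP(\bigcup_kE_k)=1$. Almost surely, for every $\eps\in(0,1)$ there is $k$ with the following property. For all large $n$, every $z$ with $|z|\le n$ is within $\eps n$ of some $w$ with $T_w\omega\in E_k$.
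\end{lemma}
\begin{proof}
The proportion of points $|w|\le2n$ with $T_w\omega\notin E_k$ converges to $\bP(E_k^c\mid\mathcal I)$. This is less than $(\eps/2)^l$ for large $k$, so these points cannot fill a cube of radius $\eps n$.
\end{proof}

By Assumption \ref{as:comm}, any $y,y'\in S^\alpha$ are joined by
\begin{equation}
\text{a path with at most $K(1+|x-x'|)$ steps and probability at least $\kappa^{1+|x-x'|}$.} \label{eq:comm}
\end{equation}
Let $G^\alpha(y,y')$ be the mean number of visits of $Y^\alpha$ to $y'$, starting from $y$. Attaching such paths at both ends gives
\begin{equation}
G^\alpha(y,y')\le\kappa^{-2-|x-x_1|-|x'-x_2|}\,G^\alpha(y_1,y_2). \label{eq:harnack}
\end{equation}
For $\alpha\ne\emptyset$, $z,z'\in\Z^\alpha$ and $\lambda\in\{0,1,\frac12,\frac13,\dots\}$, put
\[
a^\lambda_\alpha(z,z')=-\log\EE^\alpha_{\hat z}\big(e^{-\lambda\tau_{\hat z'}};\ \tau_{\hat z'}<\infty\big).
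\]
We say that a level is \emph{$\rho$-close to $\alpha$} if its coordinates outside $\alpha$ are at most $\rho$. The projection of $x$ on $\R^\alpha$ is denoted by $x^\alpha$.

\begin{proposition}\label{pr:spatial}
There are random sublinear functions $\sigma^\lambda_\alpha$ on $\R^\alpha$, with $0\le\sigma_\alpha^\lambda(v)\le C|v|$, for which the following hold almost surely. We write $\sigma_\alpha=\sigma_\alpha^0$.
\begin{itemize}
\item[(i)] $a_\alpha^\lambda(z,z')=\sigma_\alpha^\lambda(z'-z)+o(n)$, uniformly in $|z|,|z'|\le n$.
\item[(ii)] $\sigma_\alpha^\lambda\downarrow\sigma_\alpha$ as $\lambda\downarrow0$.
\item[(iii)] If $\sigma_\alpha\not\equiv0$, then $Y^\alpha$ is transient. If $Y^\alpha$ is transient, then
\[
\log G^\alpha(y,y')\le-\sigma_\alpha\big((x'-x)^\alpha\big)+C\rho+o(n),
\]
uniformly in $\rho$ and in the states with $|x|,|x'|\le n$ whose levels are $\rho$-close to $\alpha$.
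\end{itemize}
\end{proposition}
\begin{proof}
Write $a=a_\alpha^\lambda$, and let $\mathcal I$ refer to the action of $\Z^\alpha$. The array $a$ is stationary, and it satisfies the triangle inequality by the strong Markov property. By \eqref{eq:comm}, $0\le a(z,z')\le C|z-z'|$. Kingman's theorem gives a limit $\sigma^\lambda_\alpha(z)$ of $a(0,kz)/k$. The limit is $\mathcal I$-measurable, because $|a(0,kz)-a(w,w+kz)|\le C|w|$. Therefore
\[
\sigma_\alpha^\lambda(z)=\lim_k k^{-1}\bE\big(a(0,kz)\mid\mathcal I\big)=\inf_k k^{-1}\bE\big(a(0,kz)\mid\mathcal I\big).
\]
The first expression shows that $\sigma_\alpha^\lambda$ extends to a sublinear function on $\R^\alpha$. The second gives (ii), by interchanging the infima over $k$ and $\lambda$.

Convergence along rational rays and the Lipschitz bound give $a(0,z)=\sigma^\lambda_\alpha(z)+o(|z|)$. Fix a rational $\eps$, and let $E_k$ be the event that $|a(0,z)-\sigma_\alpha^\lambda(z)|\le k+\eps|z|$ for all $z$. Replacing $z$ by the point $w$ of Lemma \ref{le:density}, we get $|a(z,z')-\sigma_\alpha^\lambda(z'-z)|\le k+C\eps n$. This proves (i).

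If $Y^\alpha$ is recurrent, then $a^0_\alpha\equiv0$. Transience is an invariant event, and on it $f=\log G^\alpha(\mathsf o,\mathsf o)$ is finite. By \eqref{eq:harnack}, $z\mapsto f(T_z\omega)$ is Lipschitz. Apply Lemma \ref{le:density} to $E_k=\{f\le k\}\cup\{f=\infty\}$. This gives $\max_{|z|\le n}f(T_z\omega)=o(n)$. Now (iii) follows from \eqref{eq:harnack}, part (i), and the identity $\log G^\alpha(\hat z,\hat z')=-a^0_\alpha(z,z')+f(T_{z'}\omega)$.
\end{proof}

We define $\Gamma^\alpha=\{\theta\in\R^\alpha;\ \la\theta,v\ra\le\sigma_\alpha(v)\text{ for all }v\}$. These sets are nonrandom if each $T_{e_i}$ is ergodic.

\begin{remark}\label{re:homogeneous}
Suppose the blocks are constant, and let $A(\theta)$ be the matrix moment generating function of the Markov additive process $Y^\alpha$. Then $\sum_ze^{\la\theta,z\ra}G^\alpha(\mathsf o,\hat z)$ is a diagonal entry of $\sum_nA(\theta)^n$. It is finite in the interior of $\Gamma^\alpha$ and infinite outside $\Gamma^\alpha$. The regions of \cite{Ozawa22} are those where the convergence parameter of $A(\theta)$ exceeds one. When such a region has an interior point, log-convexity shows that its closure in $\R^\alpha$ is $\Gamma^\alpha$.
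\end{remark}

\subsection{Lyapunov exponents in a temporal environment}

By Assumption \ref{as:comm}, there is an integer $K_1$ such that
\begin{equation}
P^\alpha_{t,t+s}(y,y')\ge e^{-Cs}\quad\text{whenever }s\ge K_1(1+|x-x'|). \label{eq:commt}
\end{equation}
For $\alpha\ne\emptyset$ and $\theta\in\R^\alpha$, put
\[
m_{t,t'}(\theta)=\max_{z\in\Z^\alpha}\big\{\la\theta,z\ra+\log P^\alpha_{t,t'}(\mathsf o,\hat z)\big\}.
\]
This array is stationary and superadditive. For $t'-t\ge K_1$ its modulus is bounded by a constant times $t'-t$. Apply Kingman's theorem to $T^{K_1}$ and fill in the other times by superadditivity. Then $m_{0,t}(\theta)/t$ has a limit. Superadditivity also shows that the limit does not increase under $T^s$ for any $s\ge K_1$. So it is $T$-invariant, and hence equal to the constant
\[
H_\alpha(\theta)=\sup_{L\ge K_1}L^{-1}\,\bE\, m_{0,L}(\theta).
\]
In particular, $H_{[d]}(\theta)$ is the top Lyapunov exponent of the matrices $\sum_ee^{\la\theta,e\ra}A^{[d]}_e(T^t\omega)$.

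The function $H_\alpha$ is convex, $H_\alpha(0)\le0$, and $KH_\alpha(\theta)\ge\sum_i|\theta_i|+\log\kappa$. Hence $\Gamma^\alpha=\{\theta;\ H_\alpha(\theta)\le0\}$ is compact and convex, and its support function satisfies $0\le\sigma_\alpha(v)\le C|v|$.

\begin{proposition}\label{pr:temporal}
\begin{itemize}
\item[(i)] Suppose $\min H_\alpha\le-h<0$. Almost surely, for every $M$ and every $\delta\in[0,1]$,
\[
\log P^\alpha_{t,t'}(y,y')\le-\sigma_\alpha\big((x'-x)^\alpha\big)-\delta h(t'-t)+C(\rho+\delta n)+o(n).
\]
This holds uniformly in $|t|,|t'|\le Mn$, in $\rho\le n$, and in the states with $|x|,|x'|\le n$ whose levels are $\rho$-close to $\alpha$.
\item[(ii)] For $v\in\R^\alpha$ and $\eta>0$ there is $s\ge0$ such that the following holds almost surely, for every $M$, all large $n$ and all $|t|\le Mn$. Start $Y^\alpha$ from $\mathsf o$ at time $t$ and run it for $\lfloor sn\rfloor$ steps. With probability at least $e^{-n(\sigma_\alpha(v)+\eta)}$, its level stays within $\eta n$ of the segment $[0,nv]$ and ends within $\eta n$ of $nv$.
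\end{itemize}
\end{proposition}
\begin{proof}
(i) Fix $\theta$ and $\eps$. Let $E_k$ be the event that $|m_{0,s}(\theta)-sH_\alpha(\theta)|\le\eps s$ for all $s\ge k$. By Lemma \ref{le:density}, for some $k$ and all large $n$, each $|t|\le Mn$ admits $w\in[t-2n,t-n]$ with $T^w\omega\in E_k$. Then
\[
m_{t,t'}(\theta)\le m_{w,t'}(\theta)-m_{w,t}(\theta)\le(t'-t)H_\alpha(\theta)+4(M+1)\eps n .
\]
Hence $m_{t,t'}(\theta)\le(t'-t)H_\alpha(\theta)+o(n)$. The bound is uniform on $\Gamma^\alpha$, since both sides have Lipschitz constant $O(n)$ in $\theta$.

Let $z=(x'-x)^\alpha$. Choose $\theta'\in\Gamma^\alpha$ with $\la\theta',z\ra=\sigma_\alpha(z)$, and let $\theta''$ minimize $H_\alpha$. Then $\theta=(1-\delta)\theta'+\delta\theta''$ satisfies $H_\alpha(\theta)\le-\delta h$ and $\la\theta,z\ra\ge\sigma_\alpha(z)-C\delta n$. By \eqref{eq:commt} with $s=K_1\lceil1+\rho\rceil$, we have $P^\alpha_{t,t'}(y,y')\le e^{Cs}P^\alpha_{t-s,t'+s}(\mathsf o,\hat z)$. These three bounds give (i).

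(ii) A \emph{move} is an integer $L\ge K_1$ together with a random vector $z(\omega)\in\Z^\alpha$ for which $\phi(\omega)=-\log P^\alpha_{0,L}(\mathsf o,\hat z)$ is bounded. Let $\mathcal C$ be the closed convex cone generated by $(0,1)$ and the vectors $(\bE z,\bE\phi)$ of all moves. The maximizer in $m_{0,L}(\theta)$ defines a move. Therefore $(\theta,-1)$ is in the polar cone of $\mathcal C$ if and only if $\bE m_{0,L}(\theta)\le0$ for all $L\ge K_1$, that is, $\theta\in\Gamma^\alpha$. A vector $(\theta,0)$ is in the polar cone only if $\theta=0$, since $z=\pm e_i$, $i\in\alpha$, give moves. By the bipolar theorem, $(v,\sigma_\alpha(v))\in\mathcal C$. So there are finitely many moves $(L_k,z_k)$ and numbers $s_k\ge0$ with
\[
\Big|\sum_ks_k\bE z_k-v\Big|\le\eta/4,\qquad\sum_ks_k\bE\phi_k\le\sigma_\alpha(v)+\eta/4 .
\]

Perform $q$ rounds. In each round, for each $k$ and each residue modulo $L_k$, first wait for a time with that residue. By \eqref{eq:commt}, this takes bounded time and costs a bounded factor. Then make move $k$, in the current environment, $\lfloor ns_k/(qL_k)\rfloor$ times in succession. Birkhoff's theorem for $T^{L_k}$ applies uniformly to these time windows, and the average of its limits over the residues is the mean under $\bP$. Thus a round has displacement $(n/q)\sum_ks_k\bE z_k+o(n)$ and probability at least $\exp\{-(n/q)\sum_ks_k\bE\phi_k-o(n)\}$. Its duration is $sn/q+O(1)$, where $s=\sum_ks_kL_k$. Taking $q>4s/\eta$ proves (ii).
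\end{proof}

\section{Asymptotics in an arbitrary direction}\label{sec:main}

\subsection{Method and preparation}

Lower bounds come from following a nearly optimal route. For upper bounds we cut an arbitrary path into pieces, on each of which the QBD process agrees with one induced process. A piece starts and ends near a face rather than on it, which causes an error. The number of pieces has no a priori bound, since the path may be arbitrarily long. The next lemma arranges the cuts so that the total error is a small fraction of the total cost.

\begin{lemma}\label{le:legs}
Suppose the model is noncritical, and let $\eps\in(0,1)$. There are numbers $\eps/2\ge r_0>r_1>\dots>r_d>0$ with the following property. For all large $n$, every finite path of $Y$ with levels in $\{|x|\le n\}$ can be cut into consecutive pieces, called legs, with endpoints $y_0,\dots,y_m$ and labels $\alpha_1,\dots,\alpha_m\subset[d]$, such that:
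\begin{itemize}
\item[(i)] along the $k$-th leg, the coordinates in $\alpha_k$ are positive;
\item[(ii)] both ends of the $k$-th leg are $2r_{\#\alpha_k}n$-close to $\alpha_k$;
\item[(iii)] $n\sum_kr_{\#\alpha_k}\le\eps\big(n+\sum_kD(x_{k-1},x_k)\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $B_0=1$. For $l=0,\dots,d$ in turn, choose $r_l>0$ with $B_lr_l\le\eps/(d+1)$ and, if $l\ge1$, with $r_l\le r_{l-1}/3$. Then put $B_{l+1}=2B_l+N(r_l/5)$, where $N$ is from Lemma \ref{le:count}. Let $\rho_l=\lceil r_ln\rceil$. Denote by $x_{(l)}$ the $l$-th largest coordinate of $x$, with $x_{(d+1)}=0$. It changes by at most one per step.

We cut in stages $l=0,\dots,d$, discarding pieces of length zero. At stage $0$ there is one \emph{block}, the whole path. At stage $l$, mark in each block the points with $x_{(l+1)}\le\rho_l$. If there are marked points, the part of the block between the first and the last becomes a leg. The rest of the block consists of at most two segments. On these we have $x_{(l+1)}\ge\rho_l$, endpoints included. Cut each segment into blocks for stage $l+1$, ending a block as soon as the level is at distance $\lceil\rho_l/5\rceil$ from the start of that block. At stage $d$ every point is marked, so nothing remains.

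A leg of stage $0$ gets the label $\emptyset$. Consider a block of stage $l\ge1$ with a marked point $x$, and let $\alpha$ index the $l$ largest coordinates of $x$. These are at least $\rho_{l-1}$, and the block has diameter at most $\rho_{l-1}/2$. So the coordinates in $\alpha$ exceed $\rho_l$ throughout the block. At every marked point of the block, the other coordinates are therefore at most $\rho_l$. With the label $\alpha$, the leg satisfies (i) and (ii).

Let $b_l$ be the number of blocks at stage $l$, and put $\Lambda=n^{-1}\sum_kD(x_{k-1},x_k)$. All but at most $2b_l$ blocks of stage $l+1$ have displacement at least $r_ln/5$. Their endpoints occur, in order, among the endpoints of the legs. By Lemma \ref{le:count} and the triangle inequality,
\[
b_{l+1}\le2b_l+N(r_l/5)(1+\Lambda).
\]
Hence $b_l\le B_l(1+\Lambda)$. Each block yields at most one leg at its own stage, so $\sum_kr_{\#\alpha_k}\le\sum_lb_lr_l\le\eps(1+\Lambda)$. This is (iii).
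\end{proof}

We call the sequence of endpoints and labels the \emph{skeleton} of the path.

\subsection{The case of a spatial environment}

Fix an $\omega$ for which the conclusions of Proposition \ref{pr:spatial} hold. The lower bound does not need noncriticality.

\begin{proposition}\label{pr:lower}
We have $\log\PP_{\mathsf o}(\tau_y\le|x|^2)\ge-V(x)-o(|x|)$. If a stationary distribution $\nu$ exists, then $\log\nu(y)\ge-V(x)-o(|x|)$.
\end{proposition}
\begin{proof}
Let $|u|=1$ and $\eps>0$. Take a route from $0$ to $u$ of cost at most $V(u)+\eps$, and let $\eta>0$. Consider one step of the route, from $w$ to $w+v$ in $F_\alpha$. Choose $\lambda>0$ with $\sigma_\alpha^\lambda(v)\le\sigma_\alpha(v)+\eta$, and then an integer $q$ with $\sigma_\alpha^\lambda(v)/q<\lambda\eta/2$. Put $z_l=\lfloor n(w+\eta1_\alpha+lv/q)\rfloor$ for $0\le l\le q$. By Proposition \ref{pr:spatial}(i),
\[
\PP^\alpha_{\hat z_{l-1}}(\tau_{\hat z_l}\le\eta n/2)\ \ge\ e^{-a^\lambda_\alpha(z_{l-1},z_l)}-e^{-\lambda\eta n/2}\ =\ e^{-n\sigma^\lambda_\alpha(v)/q+o(n)} .
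\]
The coordinates in $\alpha$ stay positive during $\eta n/2$ steps, so the same bound holds for $Y$.

Concatenate these passages along the route, and bridge the gaps, which have length $O(\eta n)$, by \eqref{eq:comm}. For small $\eta$ we obtain
\[
\PP_{\mathsf o}(\tau_y\le n^2)\ge e^{-n(V(u)+2\eps)}
\]
for all large $n$ and all $y$ with $|x-nu|\le\eta n$. Compactness of the unit sphere and continuity of $V$ give the first assertion. The second follows by summing $\nu(y)\ge\nu(\mathsf o)\PP_{\mathsf o}(Y_t=y)$ over $t\le|x|^2$.
\end{proof}

Let $g(y,y')$ be the sum of the probabilities of all finite paths of $Y$ from $y$ to $y'$ that do not visit $\mathsf o$ strictly between their endpoints.

\begin{proposition}\label{pr:upper}
If the model is noncritical, then $\log g(y,y')\le-D(x,x')+o(n)$ as $n=\max\{|x|,|x'|\}\to\infty$.
\end{proposition}
\begin{proof}
Let $g_n$ be the part of $g$ due to paths with levels in $\{|x|\le n\}$. We first show that, uniformly in $y$ and $y'$,
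\begin{equation}
\log g_n(y,y')\le-D(x,x')+o(n). \label{eq:confined}
\end{equation}
Fix a small $\eps$ and apply Lemma \ref{le:legs}. By part (i) of the lemma, the paths with a given skeleton have total probability at most $\prod_kW_k$. Here $W_k=G^{\alpha_k}(y_{k-1},y_k)$ if $\alpha_k\ne\emptyset$, and $W_k=g(y_{k-1},y_k)$ otherwise. There are at most $Q_n=2^ds_0(n+1)^d$ choices for each pair $(\alpha_k,y_k)$. We claim that, for large $n$,
\begin{equation}
W_k\le(2Q_n)^{-1}\exp\{-D(x_{k-1},x_k)+Cr_{\#\alpha_k}n\}. \label{eq:leg}
\end{equation}

Noncriticality implies $\sigma_\alpha\not\equiv0$ for every $\alpha\ne\emptyset$. For levels $\rho$-close to $\alpha$, we have $\sigma_\alpha((x'-x)^\alpha)\ge D(x,x')-C\rho$. So for $\alpha_k\ne\emptyset$ the claim follows from Proposition \ref{pr:spatial}(iii), since $o(n)+\log(2Q_n)\le r_dn$ eventually.

For the empty label, erase the loops from a path \eqref{eq:comm} leading from $y'\neq\mathsf o$ to $\mathsf o$. This shows that, from $y'$, the process reaches $\mathsf o$ before returning to $y'$ with probability at least $\kappa^{1+|x'|}$. Hence $g(y,y')\le2\kappa^{-1-|x'|}$, and this also holds for $y'=\mathsf o$. Both ends of the leg have norm at most $2r_0n$, so \eqref{eq:leg} follows.

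There are at most $Q_n^m$ skeletons with $m$ legs starting at $y$. Take $\eps$ so small that $C\eps<1$. By \eqref{eq:leg}, Lemma \ref{le:legs}(iii) and the triangle inequality,
\[
g_n(y,y')\le\sum_{m\ge0}2^{-m}\exp\{-(1-C\eps)D(x,x')+C\eps n\}.
\]
Since $D(x,x')\le Cn$ and $\eps$ is arbitrary, this proves \eqref{eq:confined}.

Now consider the paths whose largest norm is $n'\ge n$, and cut them at the first level $w$ with $|w|=n'$. By \eqref{eq:confined}, their total probability is at most
\[
\max_{|w|=n'}\exp\{-D(x,w)-D(w,x')+o(n')\}.
\]
The sum $D(x,w)+D(w,x')$ is at least $D(x,x')$. It is also at least $bn'-Cn$, where $b=\min_{|u|=1}\{D(0,u)+D(u,0)\}>0$. Use the first bound for $n'\le Rn$ and the second for $n'>Rn$, with $R$ a large constant. Summation over $n'$ completes the proof.
\end{proof}

\begin{theorem}\label{th:spatial}
Consider a spatial environment. For almost every $\omega$ for which the model is noncritical, the following hold.
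\begin{itemize}
\item[(i)] If $V>0$, then $Y$ is positive recurrent and $\log\nu(x,j)=-V(x)+o(|x|)$.
\item[(ii)] Otherwise $Y$ is transient, and its mean occupation times satisfy $\log G^\emptyset(\mathsf o,(x,j))=-V(x)+o(|x|)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The mean return time to $\mathsf o$ is $1+\sum_{y\ne\mathsf o}g(\mathsf o,y)$. It is finite by Proposition \ref{pr:upper}, because $V(x)/|x|$ is bounded away from zero. For $y\ne\mathsf o$ we have $\nu(y)=\nu(\mathsf o)g(\mathsf o,y)$, and Propositions \ref{pr:lower} and \ref{pr:upper} give the asymptotics.

(ii) Let $V(c)=0$ with $c\ne0$. Noncriticality gives $D(c,0)>0$. The probability of reaching $\mathsf o$ from $y=(\lfloor kc\rfloor,1)$ is $g(y,\mathsf o)$, which tends to $0$ as $k\to\infty$. So $Y$ is transient. The asymptotics follow from
\[
\PP_{\mathsf o}(\tau_y<\infty)\le G^\emptyset(\mathsf o,y)=G^\emptyset(\mathsf o,\mathsf o)g(\mathsf o,y),\qquad y\ne\mathsf o. \qedhere
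\]
\end{proof}

\subsection{The case of a temporal environment}

We write $P_{t,t'}=P^\emptyset_{t,t'}$. A \emph{stationary distribution} now means a measurable family of distributions $\nu^\omega$ with $\nu^\omega P_{0,1}=\nu^{T\omega}$ almost surely. It is the law of the state in a stationary regime, given the modulating process.

\begin{theorem}\label{th:temporal}
Consider a temporal environment. Suppose that the model is noncritical, that $V>0$, and that $\min H_\alpha<0$ for all $\alpha\ne\emptyset$. Then a stationary distribution exists, and every stationary distribution satisfies $\log\nu^\omega(x,j)=-V(x)+o(|x|)$ almost surely.
\end{theorem}
\begin{proof}
(1) \emph{Bounds over linear time.} Choose $h>0$ with $\min H_\alpha\le-h$ for all $\alpha\neq\emptyset$. Fix $M$, and repeat the proof of \eqref{eq:confined} for paths that run from time $t$ to time $t'$ within $[-Mn,Mn]$. Include the times of the cuts in the skeleton, which keeps $Q_n$ polynomial in $n$. For a leg with empty label use the bound $1$. For the other legs use Proposition \ref{pr:temporal}(i) with $\delta=r_d$.

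A path that starts in $\{|x|\le Mn\}$ stays in $\{|x|\le3Mn\}$. Applying the argument on that scale gives
\begin{equation}
\log P_{t,t'}(y,y')\le-D(x,x')+o(n),\qquad|t|,|t'|,|x|\le Mn. \label{eq:t1}
\end{equation}
A path that stays in $\{\eps n<|x|\le n\}$ has no leg with empty label. So, for small $\eps$ and large $n$, such paths from a given state have total probability at most
\begin{equation}
\exp\{C\eps n-r_dh(t'-t)\}. \label{eq:t2}
\end{equation}
Here $r_d$ depends on $\eps$ but not on $M$.

(2) \emph{Contraction.} We claim that there are an integer $M$ and $b>0$ such that, almost surely for large $n$,
\begin{equation}
\PP(|X_{Mn}|>n/2\mid Y_0=y)\le e^{-bn}\quad\text{whenever }|x|\le n. \label{eq:contract}
\end{equation}
Put $v=\min_{|u|=1}V(u)>0$, so that $D(x,x')\ge v|x'|-C|x|$. Choose an integer $R$ and $\eta>0$ with $vR\ge C+1$ and $C\eta\le v/4$. By \eqref{eq:t1}, the norm exceeds $Rn$ by time $Mn$ with probability at most $e^{-n+o(n)}$. It falls to $\eta n$ or below and ends above $n/2$ with probability at most $e^{-vn/4+o(n)}$. The remaining paths stay in $\{\eta n<|x|\le Rn\}$. Apply \eqref{eq:t2} on the scale $Rn$, with a small $\eps\le\eta/R$. These paths have probability at most $e^{-n}$ if $M$ is large. This proves \eqref{eq:contract}.

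(3) \emph{Return to the origin.} We use an exponential supermartingale, as in Hajek \cite{Hajek82}. Call a time $t$ \emph{good} if \eqref{eq:contract} holds in the environment $T^t\omega$ for all $n\ge n_0$. Choose $n_0$ so large that $(M+1)e^{-bn_0/2}\le1/4$ and $\bP(0\text{ is not good})<1/(16M)$. Put $L=K_1(1+n_0)$. Divide a path into periods, according to the norm $r$ of the level at the start of the period.
\begin{itemize}
\item If $r\le n_0$, the period has $L$ steps, and we kill the path if the period ends in $\mathsf o$. By \eqref{eq:commt}, this has probability at least some $p>0$.
\item If $r>n_0$ and the time is good, the period has $Mr$ steps.
\item If $r>n_0$ and the time is not good, the period has one step.
\end{itemize}
Choose $\beta>0$ with $\beta(M+1)\le b/2$ and $(1-p)e^{2\beta L}\le1$, and put $\zeta=\beta/(4M)$. Consider $\exp\{\beta|X_s|+\zeta s\}$, set to zero after killing. Over a period of the first kind its conditional mean does not increase. Over a period of the second kind the mean is multiplied by at most
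\[
e^{-\beta r/4}\big(1+e^{-br}(e^{\beta(M+1)r}-1)\big)\le e^{-\beta r/4}\big(1+\beta(M+1)re^{-br/2}\big)\le1 .
\]
Over a period of the third kind it is multiplied by at most $e^{2\beta}$.

Start at time $-t$, and stop at the first end of a period that is not earlier than $-L$. For large $t$, at most $t/(16M)$ times in $[-t,0]$ are not good. Optional stopping therefore gives, almost surely for large $t$ and all $y$,
\begin{equation}
\PP(Y_s\ne\mathsf o\text{ for }-t<s\le0\mid Y_{-t}=y)\le\exp\{\beta|x|+\zeta L-\zeta t/2\}. \label{eq:return}
\end{equation}

(4) \emph{Existence.} Put $\mu_t^\omega=P_{-t,0}(\mathsf o,\cdot)$. If $|X_0|>r$, the last visit to $\mathsf o$ took place before time $-r$. So by \eqref{eq:return} the family $(\mu^\omega_t)_{t\ge0}$ is almost surely tight. Along a subsequence, the averages $k^{-1}\sum_{t<k}\mu_t^\omega(y)$ converge in the weak-$*$ topology of $L^\infty(\bP)$ for every $y$. By tightness the limit is a distribution. It is stationary, because $\mu_t^\omega P_{0,1}=\mu_{t+1}^{T\omega}$ and each state has finitely many predecessors.

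(5) \emph{Upper bound.} Let $\nu^\omega$ be stationary, and put $\nu_t=\nu^{T^t\omega}$. For every $\eps>0$, ergodicity gives an $r$ such that $\nu_{-t}(|x|>r)<\eps$ for infinitely many $t>0$. By \eqref{eq:return}, the stationary process therefore visits $\mathsf o$ at some time $-s\le0$ with probability one. Decompose according to the last such visit. For every $M'$ and large $|x|$,
\[
\nu_0(y)\le\sum_{s\le M'|x|}P_{-s,0}(\mathsf o,y)+\sum_{s>M'|x|}e^{\zeta L-\zeta s/2}.
\]
With $M'$ large, \eqref{eq:t1} gives $\log\nu_0(y)\le-V(x)+o(|x|)$.

(6) \emph{Lower bound.} Take $u$, $\eps$ and a route as in the proof of Proposition \ref{pr:lower}. Shift each step in $F_\alpha$ by $2\eta1_\alpha$, and follow it on the scale $n$ by Proposition \ref{pr:temporal}(ii). The coordinates in $\alpha$ stay positive, so the estimate applies to $Y$. Bridge the gaps, including the last one to a state $y$ with $|x-nu|\le\eta n$, by \eqref{eq:commt} in $O(\eta n)$ steps each. The whole passage takes $s^*n+O(1)$ steps, for a constant $s^*$.

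By \eqref{eq:commt} and stationarity, $\nu_0(\mathsf o)>0$ almost surely. Lemma \ref{le:density} gives $k$ and, for large $n$, a time $t\in[-(s^*+2\eta)n,-(s^*+\eta)n]$ with $\nu_t(\mathsf o)\ge1/k$. Start from $\mathsf o$ at that time, and lengthen the first bridge so that the passage ends at time $0$. For small $\eta$ and large $n$ this gives $\nu_0(y)\ge e^{-n(V(u)+2\eps)}$. Compactness of the unit sphere completes the proof.
\end{proof}

The error in \eqref{eq:main} is uniform in the direction, and the number of states with $|x|=n$ is polynomial in $n$. Summation therefore gives the following.

\begin{corollary}
In the setting of Theorem \ref{th:spatial}(i) or Theorem \ref{th:temporal}, let $X$ be the stationary level. Then $X/k$ satisfies the large deviation principle with speed $k$ and rate function $V$. For $c\in\R_+^d\setminus\{0\}$,
\[
\lim_{k\to\infty}\frac1k\log\PP(\la c,X\ra\ge k)=-\min\{V(u);\ \la c,u\ra=1\}.
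\]
The interior of the convergence domain of $\EE e^{\la\theta,X\ra}$ consists of the $\theta$ such that $\la\theta,u\ra<V(u)$ for all $u\in\R_+^d\setminus\{0\}$.
\end{corollary}

\section{Geometric property and an example}\label{sec:geometry}

\subsection{The decay rate and the stability condition in dimension two}

Let $d=2$, and put $\Gamma=\Gamma^{\{1,2\}}$, $\sigma=\sigma_{\{1,2\}}$ and $\theta_i^*=\sigma_{\{i\}}(e_i)$. Routes with two steps suffice: one along an axis and one through the interior.

\begin{proposition}\label{pr:formula}
In both kinds of environment, $V(c)$ equals the right-hand side of \eqref{eq:ozawa} for all $c\in\R_+^2$.
\end{proposition}
\begin{proof}
Put $f_i(c)=\max\{\la c,\theta\ra;\ \theta\in\Gamma,\ \theta_i\le\theta_i^*\}$ and $W=\min\{f_1,f_2\}$. Since $\Gamma$ is compact and convex, the minimax theorem gives
\[
f_i(c)=\inf_{a\ge0}\{a\theta_i^*+\sigma(c-ae_i)\}.
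\]
Each expression in braces is the cost of a route from $0$ to $c$, so $V\le W$.

Conversely, $f_i(v)-f_i(u)\le\sigma(v-u)$, and the same inequality follows for $W$. On the $i$-th axis, $W$ is linear with slope in $[0,\theta_i^*]$. Hence $W$ is admissible, and $W\le V$.
\end{proof}

By Remark \ref{re:homogeneous}, this is the formula of \cite{Ozawa22} when the blocks are constant. In that case stability is decided by the mean drifts of the induced processes. In a spatial environment only their direction of escape matters, and their speed may be zero. The next proposition is proved in the appendix.

\begin{proposition}\label{pr:halfplane}
In a spatial environment, the following holds almost surely on the event $\sigma(e_i)>0$. We have $\theta_i^*>0$ if and only if, with positive probability, $Y^{\{i\}}$ visits only finitely many of the levels $ke_i$, $k\ge0$.
\end{proposition}

\begin{theorem}\label{th:2d}
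Let $d=2$ and consider a spatial environment. For almost every $\omega$ for which $\Gamma$ has an interior point, the following are equivalent.
\begin{itemize}
\item[(a)] $Y$ is positive recurrent, and $\sum_ye^{\eps|x|}\nu(y)<\infty$ for some $\eps>0$.
\item[(b)] $\Gamma$ meets $(0,\infty)^2$, and $\theta_1^*,\theta_2^*>0$.
\item[(c)] $\Gamma$ meets $(0,\infty)^2$, and for $i=1,2$ the process $Y^{\{i\}}$ has positive probability of visiting only finitely many of the levels $ke_i$, $k\ge0$.
\end{itemize}
Under these conditions, the decay rate of $\nu$ in every direction $c\in\R_+^2\setminus\{0\}$ exists and is given by \eqref{eq:ozawa}.
\end{theorem}
\begin{proof}
Under (a), Proposition \ref{pr:lower} gives $V>0$. Hence $\theta_i^*\ge V(e_i)>0$, and $\sigma\ge V>0$ on the segment from $e_1$ to $e_2$. By the minimax theorem, $\Gamma$ contains a point with both coordinates positive. This is (b).

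Under (b), the set $\Gamma\cap([0,\theta_1^*]\times[0,\theta_2^*])$ has an interior point, because $\Gamma$ is convex and contains $0$. For every $\theta$ in this set, $u\mapsto\la\theta,u\ra$ is admissible. These functions separate points, and some of them are positive on $\R_+^2\setminus\{0\}$. So the model is noncritical and $V>0$. Theorem \ref{th:spatial} and Proposition \ref{pr:formula} give (a) and the last assertion.

The equivalence of (b) and (c) is Proposition \ref{pr:halfplane}.
\end{proof}

\begin{remark}
Suppose that $s_0=1$ and that the interior walk is a nearest-neighbor walk in an i.i.d.\ uniformly elliptic environment. Suppose also that it satisfies Sznitman's condition (T), with asymptotic direction $a$. For every $\ell$ with $\la\ell,a\ra>0$, the averaged probability of ever reaching $\{\la\ell,x\ra\le-n\}$ then decays exponentially in $n$ \cite[Theorem 1.1]{Sznitman02}. By Jensen's inequality, $\sigma$ is positive off the ray $\R_+a$. So $\Gamma$ has an interior point, and it meets $(0,\infty)^2$ if $a\notin\R_+^2$. According to the recent preprints \cite{OpenAI26} and \cite[Corollary 5]{Local26}, directional transience already implies (T). None of our proofs depends on this remark.
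\end{remark}

\subsection{An example}

We consider $d$ coupled processors; for two processors with constant rates, see \cite{Fayolle79}. Queue $i$ has Poisson arrivals with rate $\lambda_i>0$. When all queues are nonempty, it is served at rate $\mu_i(x_i)$. The sequences $(\mu_i(k))_{k\in\Z}$ are independent, and each is i.i.d.\ with values in a compact subset of $(0,\infty)$. Idle processors help the others: on the boundary faces, a nonempty queue $i$ is served at a rate of at least $\mu_i(x_i)$. Apart from this inequality, the boundary rates form an arbitrary bounded field, jointly stationary with the $\mu_i$. Uniformization gives a QBD process in a spatial environment that satisfies Assumption \ref{as:comm}. Put
\[
\gamma_i=\bE\log(\mu_i(0)/\lambda_i).
\]

\begin{proposition}\label{pr:example}
Suppose that $\gamma_i>0$ and $\bP(\mu_i(0)<\lambda_i)>0$ for every $i$. Then, almost surely, the system is positive recurrent, and its decay rate in direction $c$ is $\sum_i\gamma_ic_i$.
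\end{proposition}
\begin{proof}
Define $w_i$ on $\Z$ by $w_i(0)=1$ and $\lambda_iw_i(k)=\mu_i(k)w_i(k-1)$, and put $h_i(k)=\sum_{l<k}w_i(l)$. By the law of large numbers, $\log h_i(k)=\gamma_ik+o(|k|)$. The function $h_i$ is increasing, and it is harmonic for the birth-and-death chain on $\Z$ with rates $\lambda_i$ and $\mu_i(k)$.

For $\alpha'\subset\alpha$, the product $\prod_{i\in\alpha'}h_i(x_i)$ is therefore superharmonic for $Y^\alpha$. Optional stopping gives $\sigma_\alpha(v)\ge\sum_{i\in\alpha'}\gamma_iv_i$. So the functions $\gamma_iu_i$ and their sum are admissible. Hence the model is noncritical and $V(c)\ge\sum_i\gamma_ic_i$.

It remains to prove $\sigma_{[d]}(e_i)\le\gamma_i$. In continuous time the coordinates of $Y^{[d]}$ are independent. Coordinate $i$ reaches $n$ with probability $h_i(0)/h_i(n)$. Let $\eps>0$. By Proposition \ref{pr:spatial}(i) and (ii) in dimension one, there is $M$ such that, for large $n$, it reaches $n$ within time $Mn$ with probability at least $e^{-(\gamma_i+\eps)n}$.

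Consider another coordinate $l$. For some $\delta>0$ and every $L$, its environment contains $L$ consecutive sites with $\mu_l\le\lambda_l-\delta$, followed by $L$ sites with $\mu_l\ge\lambda_l+\delta$. An excursion from the middle of this trap leaves it with a probability that tends to $0$ as $L\to\infty$. Take $L$ large. Then, for large $n$, coordinate $l$ stays in a fixed finite interval up to time $Mn$ with probability at least $e^{-\eps n}$.

Together with \eqref{eq:comm}, this gives $\sigma_{[d]}(e_i)\le\gamma_i+d\eps$. Hence $V(c)\le\sigma_{[d]}(c)\le\sum_i\gamma_ic_i$, and Theorem \ref{th:spatial} applies.
\end{proof}

The help given by idle processors thus has no effect on any decay rate, however large that help is. While one queue grows, the others can wait in traps at negligible cost. This differs from the model with constant rates, where the boundary rates enter \eqref{eq:ozawa} through $\theta_i^*$. The hypotheses also allow $\bE(\lambda_i/\mu_i(0))\ge1$ for all $i$. In that case the interior velocity is zero \cite{Solomon75}, and yet the stationary tail is exponential.

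Suppose instead that the one-step probabilities $\lambda_i$ and $\mu_i$ are independent of the level and form a stationary ergodic sequence in time. Assume that they, and the probability of staying put, are bounded away from zero, and that $\bE\lambda_i<\bE\mu_i$. For $\theta\in F_\alpha$,
\[
H_\alpha(\theta)\le\sum_{i\in\alpha}\big\{(e^{\theta_i}-1)\bE\lambda_i+(e^{-\theta_i}-1)\bE\mu_i\big\},
\]
which is negative for small $\theta\ne0$. So $u\mapsto\la\theta,u\ra$ is admissible for all small $\theta\ge0$, and all hypotheses of Theorem \ref{th:temporal} hold. No condition on the lengths of the overload periods is needed.

\section{Concluding remark}\label{sec:conclusion}

The function $V$ is the largest admissible function that vanishes at the origin. It can be viewed as the maximal subsolution of a Hamilton--Jacobi problem with one convex constraint on each face. Noncriticality corresponds to the absence of an Aubry set away from the origin, which is the familiar condition for uniqueness in such problems \cite{Fathi05}.

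Three questions are not settled here. First, critical models, which include zero drift and Sinai-type behavior, are covered only by the lower bound of Proposition \ref{pr:lower}. Second, for $d\ge3$ the decay rate is given by a variational problem, and we do not claim a closed form in general. Third, our asymptotics are logarithmic. The purely geometric decay found in \cite{Ozawa22} cannot be expected in general. In Proposition \ref{pr:example} without help between the processors, $\nu$ has product form, and $\log\nu(kc,1)+kV(c)$ fluctuates on the scale $\sqrt k$. It would be interesting to determine these fluctuations for general i.i.d.\ environments.

\appendix
\section{Proof of Proposition \ref{pr:halfplane}}

Let $i=1$. A \emph{boundary visit at $k$} is a visit of $Y^{\{1\}}$ to the level $(k,0)$. If $\theta_1^*>0$, the probabilities of a boundary visit at $k$ are summable over $k\ge0$, and the Borel--Cantelli lemma gives one implication.

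For the converse, we work on the event that $\sigma(e_1)>0$ and that, with positive probability, the positions of the boundary visits are bounded from above. By irreducibility the initial state is irrelevant, so this event is $T_{e_1}$-invariant. On it, $Y^{\{1\}}$ is transient.

For $m\ge2$, put
\[
q(m)=\sum_{k\le0}\ \sum_{y:\,x=(k,0)}G^{\{1\}}(y,y)\,\PP^{\{1\}}_y(\text{the next boundary visit is at }m).
\]
Start from any boundary state at a position $\le0$. Then $q(m)$ bounds the probability that the first boundary visit at a positive position is at $m$. During an excursion from the boundary, the process moves like $Y^{\{1,2\}}$ after its first step. Proposition \ref{pr:spatial}(iii), applied to $\{1\}$ and to $\{1,2\}$, therefore bounds the $k$-th term by $\exp\{-\sigma(e_1)(m-k)+o(m-k)\}$. So $q(m)$ decays exponentially.

For an integer $J\ge2$, call $k$ \emph{good} if the following hold in the environment $T_{ke_1}\omega$:
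\begin{itemize}
\item $q(m)\le e^{-m/J}$ for all $m>J$, and $\sum_{m>J}q(m)\le1/2$;
\item starting from $\mathsf o$, with probability at least $1/J$ there is no boundary visit beyond $J$.
\end{itemize}
The site $0$ is good for all large $J$. By the ergodic theorem, there is almost surely a $J$ for which the good sites have positive density. Choose good sites $0\le k_0<k_1<\cdots$ with gaps at least $J+K(J+1)$ and with $k_l=O(l)$.

The \emph{index} of a boundary state is the least $l$ such that its position is at most $k_l$. An \emph{attempt} starts from a boundary state of index $l$. It succeeds at the first boundary visit beyond $k_{l+1}$, if there is one. The next attempt starts there, with a new index $l'$. We need two bounds that are uniform in the starting state.

First, an attempt fails with probability at least $p=\kappa^{J+1}/(2J)$. Indeed, with probability at least $1/2$, either there is no boundary visit beyond $k_l$, or the first one is at a position at most $k_l+J$. In the latter case the process can follow a path \eqref{eq:comm} to the state $((k_l,0),1)$. This path has probability at least $\kappa^{J+1}$ and does not pass $k_{l+1}$. From there, with probability at least $1/J$, there is no boundary visit beyond $k_l+J$.

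Second, since $k_{l+1}$ is good, for $r\ge1$ we have
\[
\PP(\text{success},\ l'>l+1+r)\le\sum_{m>rJ}e^{-m/J}\le Je^{-r}.
\]

These bounds give $\beta>0$, independent of the starting state, such that $\EE(e^{\beta(l'-l)};\text{ success})\le1$. Hence $e^{\beta\cdot\text{index}}$, set to zero after a failure, is a supermartingale along the attempts. Start from $\mathsf o$, which has index $0$. A boundary visit beyond $k_l$ requires an attempt of index at least $l$, so its probability is at most $e^{-\beta l}$. Since $k_l=O(l)$, we conclude that $\theta_1^*>0$. \qed

\end{document}
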